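# The Itô formula for Hermite processes and the exact domain of its Skorohod integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the Hermite process of order $q\ge1$ and index $H\in(1/2,1)$. We prove an explicit Itô formula in the Skorohod sense for $f(Z)$, for every $q$, assuming only that $f$ has $q+1-\frac1{2H}$ derivatives in a polynomially weighted $L^2$ space. We also prove the converse: if the Skorohod integral of $f'(Z)$ exists, then $f$ has this regularity locally. In particular, for $q\ge2$ the Skorohod integral in Tanaka's formula does not exist, and for the Rosenblatt process $C^2$ regularity is not enough.

## 1. Introduction

### 1.1 Setting

Fix an integer $q\ge1$ and $H\in(1/2,1)$, and put
$$\gamma=\frac{2-2H}{q},\qquad \alpha=\frac{1-\gamma}2,\qquad H_m=1-\frac{m\gamma}2\quad(0\le m\le q),\qquad \sigma=q-\frac1{2H}.$$
Thus $q\gamma<1$, $H_q=H$ and $q-1<\sigma<q-\frac12$.

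We work on the canonical space of a two-sided Brownian motion, with Wiener integrals $W(h)$, $h\in\mathfrak h=L^2(\mathbb R)$. The notation $I_m$, $D$, $\delta^m$, $\mathbb D^{n,p}$, $\mathbb D^\infty$ is that of [17], and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

Let $\varphi_s(x)=c\,(s-x)_+^{\alpha-1}$, with $c>0$ chosen so that $\int\varphi_s\varphi_t=|t-s|^{-\gamma}$. For $0\le m\le q$ set
$$K_mw=\int w(s)\,\varphi_s^{\otimes m}\,ds,\qquad I_m[w]=I_m(K_mw).$$
By the Hardy–Littlewood–Sobolev inequality,
$$\|K_mw\|^2=\iint w(s)w(t)|t-s|^{-m\gamma}\,ds\,dt\le C\|w\|^2_{L^{1/H_m}}.\tag{1}$$

Put $Z^{(m)}_t=I_m[1_{[0,t]}]$, where $1_{[0,t]}=-1_{[t,0]}$ for $t<0$. Then $Z^{(0)}_t=t$, and for $m\ge1$ the process $Z^{(m)}$ is, up to a constant factor, the Hermite process of order $m$ and index $H_m$. We write $Z=Z^{(q)}$. It is fractional Brownian motion for $q=1$ and the Rosenblatt process for $q=2$.

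Let $X$ be a measurable process on an interval $J$ such that $s\mapsto\|X_s\|_2$ lies in $L^{1/H_m}(J)$. By (1), $K_m(X1_J)\in L^2(\Omega;\mathfrak h^{\otimes m})$. Following Tudor [19], we call $X$ *Skorohod integrable* with respect to $Z^{(m)}$ if $K_m(X1_J)\in\operatorname{Dom}\delta^m$, and then set
$$\int_JX_s\,\delta Z_s^{(m)}=\delta^m\big(K_m(X1_J)\big)\in L^2(\Omega).$$
For $m=0$ this is the Lebesgue integral.

Tudor uses kernels on a finite interval with the same inner products $|t-s|^{-\gamma}$. The integrands and integrals below involve only the Gaussian space spanned by the variables $I_1[w]$, so the choice of kernel makes no difference.

### 1.2 Previous results

For the Rosenblatt process, Tudor [19, Theorem 3] obtained the Skorohod Itô formula for $f(x)=x^2$ and $f(x)=x^3$. He remarked that one cannot hope for a formula that stops at $f''$. Arras proved a white noise formula for a class of entire functions [1], and then an $L^2$ formula for $C^\infty$ functions of polynomial growth [2].

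The best result we know is that of Čoupek, Duncan and Pasik-Duncan [7], for $C^3$ functions of polynomial growth. It also covers functions of more general processes driven by the Rosenblatt process, which we do not consider. Following a suggestion in [2], they conjecture that the formula of order $q$ involves Hermite processes of orders up to $q$ and derivatives of orders up to $q+1$. Bellingeri and Ferrucci [3] recently obtained an Itô formula for a different, Wick-type integral and a class of entire functions.

In the Gaussian case, nonsmooth formulas are known, among them Tanaka's formula for fractional Brownian motion [8]. For Brownian motion, $f'\in L^2_{\rm loc}$ suffices [9]; see also [5]. We know of no such result for $q\ge2$, and of no necessary regularity condition on $f$.

### 1.3 New results

Let $\mathcal H^r$ be the $L^2$ Sobolev space of order $r$ on $\mathbb R$, with norm $|\cdot|_r$. For an integer $\ell\ge0$, let $\mathcal H^r_\ell$ be the space with norm
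$$|g|_{r,\ell}=\big|(1+x^2)^{-\ell}g\big|_r.$$
For $1\le i\le q$ and $0\le j\le k\le q$ define
$$Y^{(i)}_s=\frac{q!}{(q-i)!}\,I_{q-i}\big[1_{[0,s]}\,(s-\cdot)^{-i\gamma}\big],\qquad Y=Y^{(1)},\qquad b_{k,j}(s)=\sum_\pi\prod_{B\in\pi}Y_s^{(|B|)}.$$
The sum is over the partitions $\pi$ of $\{1,\dots,k\}$ into $j$ blocks. In particular $b_{0,0}=1$ and $b_{q,q}=Y^q$.

**Theorem 1 (Itô formula).** *Let $f$ be locally absolutely continuous, with $f'\in\mathcal H^\sigma_\ell$ for some $\ell$. For every $t>0$, almost surely,*
$$f(Z_t)=f(0)+\int_0^tf'(Z_s)\,\delta Z_s+\sum_{1\le j\le k\le q}\binom qk\int_0^tf^{(j+1)}(Z_s)\,b_{k,j}(s)\,\delta Z^{(q-k)}_s.\tag{2}$$
*The derivatives $f',\dots,f^{(q)}$ are functions, and the terms containing them are Skorohod integrals in the above sense. The remaining term, $j=k=q$, is*
$$L^2\text{-}\lim_{\varepsilon\to0}\int_0^t(f^{(q+1)}*\varrho_\varepsilon)(Z_s)\,Y_s^q\,ds.\tag{3}$$
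*This limit exists and does not depend on the mollifier $\varrho\in C_c^\infty$. For $t\le T$, each integral in (2) has $L^2$ norm at most $C_{T,\ell}\,t^{H/2}|f'|_{\sigma,\ell}$.*

**Theorem 2 (the regularity is necessary).** *Fix $T>0$.*

*(a) If $g\in\mathcal H^0_\ell$ for some $\ell$ and $g(Z)$ is Skorohod integrable with respect to $Z$ on $[0,T]$, then $g\in\mathcal H^\sigma_{\rm loc}$.*

*(b) Let $L\subset\mathbb R$ be compact and let $g\in L^2(\mathbb R)$ be supported in $L$. Then $g(Z)$ is Skorohod integrable on $[0,T]$ if and only if $g\in\mathcal H^\sigma$. In that case*
$$c\,|g|_{q-\frac1{2H}}\le\Big\|\int_0^Tg(Z_s)\,\delta Z_s\Big\|_2\le C\,|g|_{q-\frac1{2H}},$$
*where $c,C>0$ depend only on $q,H,T,L$.*

Theorem 1 gives, for functions of $Z$, the formula conjectured in [7]. For $q=2$ it reads
$$\begin{aligned}f(Z_t)=f(0)&+\int_0^tf'(Z_s)\,\delta Z_s+2\int_0^tf''(Z_s)Y_s\,\delta Z^{(1)}_s\\&+\frac2{2H-1}\int_0^tf''(Z_s)s^{2H-1}ds+\int_0^tf'''(Z_s)Y_s^2\,ds.\end{aligned}$$
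The previously required three continuous derivatives are replaced by $3-\frac1{2H}<\frac52$ derivatives in $L^2$. By Theorem 2, this local condition cannot be weakened.

**Corollary 3.** *Put $\theta_*=1-\frac1{2H}$.*

*(a) Formula (2) holds if $f\in C^q$ and $f^{(q)}$ is locally Hölder of some order $\theta>\theta_*$, with polynomially growing constants. There is an $f\in C^q$, with $f'$ compactly supported and $f^{(q)}$ Hölder of order $\theta_*$, such that $f'(Z)$ is not Skorohod integrable on any $[0,T]$.*

*(b) Let $\nu>1/2$ and $x_0\in\mathbb R$. Let $f(x)=(x-x_0)_+^\nu$, or $f(x)=|x-x_0|^\nu$ with $\nu$ not an even integer. Then $f'(Z)$ is Skorohod integrable on $[0,T]$ if and only if $\nu>q+\frac12-\frac1{2H}$, and in that case (2) holds.*

Thus for $q\ge2$ the process $\operatorname{sign}(Z-x_0)$ is not Skorohod integrable, whatever $H$ and $x_0$. The smallest admissible integer power is $\nu=q$. For $f=(x-x_0)_+^q/q!$, the term (3) is the local time at $x_0$ weighted by $Y^q$. This gives the analogue of Tanaka's formula at order $q$.

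### 1.4 Method

We show that time integrals of two-point correlations of $Z$ are pseudodifferential operators in the space variable. Their boundedness gives Theorem 1 and their ellipticity gives Theorem 2. Ellipticity rests on two positivity statements proved in Section 5.

Several ingredients come from earlier work.

- The derivative $\nabla$ of Section 2 is the fractional stochastic derivative of [2, 7].
- A gain of $1/(2H)$ derivatives under time integration is familiar for fractional Brownian motion [6, 12]. Fourier estimates for the Rosenblatt process appear in [11].
- Smoothness of the finite-dimensional densities of Hermite processes was proved in [14, 15, 16]. Lemma 7 is a weighted version, uniform in the times, for which we give a short direct proof. Bounding oscillatory integrals of such functionals by differentiating along many special directions goes back to Bogachev [4].
- Lemma 9 starts from the classical link between bounded variance and coboundaries [13].

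Throughout, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

## 2. Calculus

### 2.1 Symmetries and local shifts

Let $U_{t,\lambda}h(x)=\lambda^{-1/2}h((x-t)/\lambda)$. Let $\Gamma_{t,\lambda}$ be composition with the measure-preserving map $\omega\mapsto\lambda^{-1/2}(\omega(t+\lambda\,\cdot)-\omega(t))$. It acts as $U_{t,\lambda}^{\otimes n}$ on the $n$th chaos and preserves the Malliavin–Sobolev norms. We have
$$\varphi_{t+\lambda s}=\lambda^{-\gamma/2}U_{t,\lambda}\varphi_s,\qquad \Gamma_{t,\lambda}Z_s=\lambda^{-H}(Z_{t+\lambda s}-Z_t).\tag{4}$$
If $\lambda\to0$, with $t$ varying arbitrarily, then $U_{t,\lambda}\to0$ weakly. The chaos expansion then gives
$$\Gamma_{t,\lambda}F\to\mathbb EF\quad\text{weakly in }L^2,\qquad F\in L^2(\Omega).\tag{5}$$

For $h\in\mathfrak h$ write $T_h\omega=\omega+\int_0^\cdot h$ and $\mathcal E(h)=e^{W(h)-\|h\|^2/2}$, so that $\mathbb E[F\circ T_h]=\mathbb E[F\mathcal E(h)]$. Write $D_h=\langle D\,\cdot,h\rangle$, and let $\delta_h=W(h)-D_h$ be its adjoint.

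**Lemma 4.** *There is a linear map $\psi\mapsto h_\psi$ from $C_c^\infty(\mathbb R)$ to $\mathfrak h$ such that $\int\varphi_sh_\psi=\psi(s)$ for all $s$ and $\widehat{h_\psi}(\xi)=c'(i\xi)^\alpha\hat\psi(\xi)$, with $c'\neq0$. The set $\{h_\psi:\psi\in C_c^\infty(\mathbb R\setminus\{0\})\}$ is dense in $\mathfrak h$.*

*Proof.* Take for $h_\psi$ a suitable multiple of $x_+^{-\alpha}*\psi'$. This function is bounded, vanishes near $-\infty$, and is $O(x^{-1-\alpha})$ at $+\infty$. The first identity holds because $x_+^{\alpha-1}*x_+^{-\alpha}$ is a positive multiple of $1_{(0,\infty)}$. The second follows from the Fourier transform of $x_+^{-\alpha}$.

Suppose $k\in\mathfrak h$ is orthogonal to the stated set. The distribution $\psi\mapsto\langle k,h_\psi\rangle$ lies in $\mathcal H^{-\alpha}$ and is supported at $0$. Since $\alpha<1/2$, it vanishes. The Fourier formula then gives $k=0$. ∎

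Contracting kernels gives
$$D_{h_\psi}I_m[w]=m\,I_{m-1}[w\psi],\qquad Z_t\circ T_{h_\psi}=\sum_{k=0}^q\binom qkI_{q-k}\big[1_{[0,t]}\psi^k\big].\tag{6}$$
In particular, the shift by $h_\psi$ does not change the increments of $Z$ over an interval on which $\psi$ vanishes.

**Bump coordinates.** Take nonzero, nonnegative $\psi_1,\dots,\psi_n\in C_c^\infty$ with disjoint supports, and put $h_i=h_{\psi_i}$. Let $(h_i^*)$ be the dual basis of their span $E$, and put $N_i=W(h_i^*)$. Then $N=(N_1,\dots,N_n)$ is a nondegenerate Gaussian vector independent of $W|_{E^\perp}$. Any variable in a finite sum of chaoses can be written as $Q(N)$, where $Q$ is a polynomial whose coefficients lie in a finite sum of chaoses of $W|_{E^\perp}$. In these coordinates $D_{h_i}$ acts as $\partial_i$.

### 2.2 Differentiation in the direction $\varphi_r$

Since $\varphi_r\notin\mathfrak h$, we define this derivative on an explicit class of variables. For $0\le k\le q$ put
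$$Z_t(r_1,\dots,r_k)=\frac{q!}{(q-k)!}\,I_{q-k}\Big[1_{[0,t]}\prod_{i=1}^k|\cdot-r_i|^{-\gamma}\Big],$$
and set it to $0$ for $k>q$.

Because $q\gamma<1$, we have $k\gamma<H_{q-k}$. By Hölder's inequality, the function in brackets depends continuously on $(t,r_1,\dots,r_k)$ in $L^{1/H_{q-k}}$. By (1) and hypercontractivity, $Z_t(r_1,\dots,r_k)$ depends continuously on these parameters in $\mathbb D^\infty$.

Call these variables, together with the variables $W(h_\psi)$ and the constants $\psi(r)$, *generators*. A *regular family* is a fixed smooth function, with all derivatives of polynomial growth, of finitely many generators whose parameters $t,r_i,r$ vary continuously. Regular families are continuous in $\mathbb D^\infty$. Define
$$\nabla_rZ_t(r_1,\dots,r_k)=Z_t(r_1,\dots,r_k,r),\qquad\nabla_rW(h_\psi)=\psi(r).$$
Let $\nabla_r$ vanish on constants, and extend it by the chain rule. It maps regular families to regular families.

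For bounded, compactly supported $w$ we have
$$D_{K_1w}F=\int w(r)\,\nabla_rF\,dr.\tag{7}$$
For generators this follows by contracting kernels, and in general by the chain rule. Identity (7) shows that $\nabla_rF$ does not depend on the representation of $F$. Since $\nabla_s^iZ_s=Y_s^{(i)}$, Faà di Bruno's formula gives
$$\nabla_s^k\,g(Z_s)=\sum_{j=0}^kg^{(j)}(Z_s)\,b_{k,j}(s).\tag{8}$$

**Lemma 5.** *Let $J$ be a compact interval and $0\le m\le q$.*

*(a) If $X$ is Skorohod integrable with respect to $Z^{(m)}$ on $J$ and $F$ is regular, then*
$$\mathbb E\Big[F\int_JX_s\,\delta Z^{(m)}_s\Big]=\int_J\mathbb E[X_s\nabla_s^mF]\,ds.$$

*(b) A real regular family $(X_s)_{s\in J}$ is Skorohod integrable, and*
$$\Big\|\int_JX_s\,\delta Z_s^{(m)}\Big\|_2^2=\sum_{r=0}^mr!\binom mr^2\iint_{J^2}|t-s|^{-r\gamma}\,\mathbb E\big[\nabla_t^{m-r}X_s\;\nabla_s^{m-r}X_t\big]\,ds\,dt.$$

*Proof.* Put $\varphi_s^\varepsilon=K_1(\varepsilon^{-1}1_{[s,s+\varepsilon]})\in\mathfrak h$. We have $\varepsilon^{-1}\int_0^\varepsilon|x\pm r|^{-\gamma}dr\le C|x|^{-\gamma}$. Hence $\int\varphi_s^\varepsilon\varphi_t$ and $\int\varphi_s^\varepsilon\varphi_t^\varepsilon$ are bounded by $C|t-s|^{-\gamma}$, and they tend to $|t-s|^{-\gamma}$ for $s\ne t$.

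Expanding the squared norm and using dominated convergence, we get
$$\int_JX_s(\varphi_s^\varepsilon)^{\otimes m}ds\longrightarrow K_m(X1_J)\quad\text{in }L^2(\Omega;\mathfrak h^{\otimes m}).$$
If $X$ is regular, the convergence holds in $\mathbb D^{m,2}(\mathfrak h^{\otimes m})$. By (7), $D^k_{\varphi_s^\varepsilon}F\to\nabla_s^kF$ in $L^2$, locally uniformly in $s$ and in the parameters of $F$. The duality between $D^m$ and $\delta^m$ now gives (a).

For (b), recall that $\delta^m$ is bounded from $\mathbb D^{m,2}(\mathfrak h^{\otimes m})$ to $L^2$. So the Skorohod integral exists and is the $L^2$ limit of $\int_J\delta^m_{\varphi_s^\varepsilon}X_s\,ds$. Iterating $D_h\delta_k=\delta_kD_h+\langle h,k\rangle$ gives
$$\mathbb E[\delta_h^mF\;\delta_k^mG]=\sum_{r=0}^mr!\binom mr^2\langle h,k\rangle^r\,\mathbb E[D_k^{m-r}F\;D_h^{m-r}G].$$
Apply this with $h=\varphi_s^\varepsilon$, $k=\varphi_t^\varepsilon$, $F=X_s$, $G=X_t$, integrate over $J^2$, and let $\varepsilon\to0$. ∎

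**Lemma 6.** *Formula (2) holds when $g=f'\in C_c^\infty$.*

*Proof.* Let $F$ be a polynomial in finitely many $W(h_\psi)$. Such variables are dense in $L^2$. Put $t_i=it/n$. By Taylor's formula and Lemma 5(a) with $X=1$,
$$\mathbb E\big[F\,(f(Z_{t_{i+1}})-f(Z_{t_i}))\big]=\int_{t_i}^{t_{i+1}}\mathbb E\,\nabla_s^q\big(Fg(Z_{t_i})\big)\,ds+O(n^{-2H}).$$
Sum over $i$ and let $n\to\infty$. Since $2H>1$, continuity and Leibniz's rule give
$$\mathbb E\big[F(f(Z_t)-f(0))\big]=\sum_{k=0}^q\binom qk\int_0^t\mathbb E\big[\nabla_s^{q-k}F\;\nabla_s^kg(Z_s)\big]\,ds.$$
Lemma 5 and (8) finish the proof. ∎

## 3. Two-point correlations

For $A\in\mathbb D^\infty$ and a random vector $F$, the *$A$-weighted density* of $F$ is the density of the measure $B\mapsto\mathbb E[A1_B(F)]$.

**Lemma 7.** *Let $t_0<t_1<t_2$ and $F_i=(Z_{t_i}-Z_{t_{i-1}})/(t_i-t_{i-1})^H$ for $i=1,2$. For every $n$,*
$$\big|\mathbb E[Ae^{i\xi\cdot F}]\big|\le C_n\|A\|_{\mathbb D^{n,2}}\langle\xi\rangle^{-n/q},\qquad\xi\in\mathbb R^2,\tag{9}$$
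*with $C_n$ independent of the times. If $A$ ranges over a bounded subset of $\mathbb D^\infty$, the $A$-weighted densities of $F$ form a bounded subset of $\mathcal S(\mathbb R^2)$, uniformly in the times.*

*Proof.* We may assume $|\xi|\ge1$. Suppose $|\xi_1|\ge|\xi_2|$; the other case is identical. By (4) we may take $[t_0,t_1]=[0,1]$.

Use bump coordinates with fixed $\psi_1,\dots,\psi_n$ supported in $(0,1)$. By (6),
$$D_{h_j}F_2=0,\qquad D_{h_j}D_{h_k}F_1=0\quad(j\ne k),\qquad D_{h_j}^qF_1=q!\int\psi_j^q.$$
So $F_2$ does not depend on $N$, and $F_1=Q_0+\sum_jQ_j(N_j)$. Here $Q_0$ does not depend on $N$, and each $Q_j$ is a random polynomial of degree $q$ with deterministic leading coefficient $\int\psi_j^q>0$. Put
$$G=e^{i\xi_1Q_0+i\xi_2F_2}\prod_{j=1}^n\int_0^{N_j}e^{i\xi_1Q_j(y)}\,dy\ \in\mathbb D^\infty.$$
Then $D_{h_1}\cdots D_{h_n}G=e^{i\xi\cdot F}$.

Van der Corput's lemma [18, Ch. VIII, Proposition 2] bounds the integral of $e^{iP}$ over any interval by $C_q|a|^{-1/q}$, when $P$ is a real polynomial of degree $q$ with leading coefficient $a$. Hence $|G|\le C_n|\xi|^{-n/q}$. Since
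$$\mathbb E[Ae^{i\xi\cdot F}]=\mathbb E[G\,\delta_{h_n}\cdots\delta_{h_1}A],$$
this proves (9).

The $F_i$ are uniformly bounded in $\mathbb D^\infty$. Applying (9) to the weights $AF_1^jF_2^k$ bounds all derivatives in $\xi$. Fourier inversion gives the last assertion. ∎

For real $A$ in a bounded subset of $\mathbb D^\infty$, the $A^2$-weighted density of $Z_s$ is therefore at most $C_Ms^{-H}\langle x/s^H\rangle^{-M}$, for every $M$. Consequently
$$\|u(Z_s)A\|_2\le Cs^{-H/2}|u|_{0,\ell},\qquad0<s\le T.\tag{10}$$
Note that $s^{-H/2}\in L^{1/H_m}(0,T)$ for all $m\le q$. Lemma 7 also shows that $\mathbb Ee^{iZ_\tau}$ decays faster than any power of $\tau$. So we may define
$$c_*=2\int_0^\infty\mathbb E\cos Z_\tau\,d\tau.$$

Let $S^\mu$ be the class of smooth symbols satisfying $|\partial_x^j\partial_\xi^kp(x,\xi)|\le C_{jk}\langle\xi\rangle^{\mu-k}$, and let
$$p(x,D)v(x)=\frac1{2\pi}\int e^{ix\xi}p(x,\xi)\hat v(\xi)\,d\xi.$$
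We use three standard facts about $p\in S^\mu$ [10, §18.1].

- **(P1)** The operator $p(x,D)$ acts on $\mathcal S$ and on $\mathcal S'$, and is bounded from $\mathcal H^r$ to $\mathcal H^{r-\mu}$ for every $r$.
- **(P2)** Its adjoint has a symbol in $\bar p+S^{\mu-1}$.
- **(P3)** Call $p$ *elliptic* if, on each compact set of $x$, $|p(x,\xi)|\ge c|\xi|^\mu$ for some $c>0$ and all large $|\xi|$. If $p$ is elliptic, $g\in\mathcal S'$ and $p(x,D)g\in\mathcal H^r$, then $g\in\mathcal H_{\rm loc}^{r+\mu}$.

**Proposition 8.** *Let $J'\subset J\subset(0,\infty)$ be compact intervals and $0\le\beta<1$. Let $(s,t)\mapsto A_{s,t}$ be continuous from $J\times J'$ to $\mathbb D^\infty$. There is a symbol $p\in S^{-(1-\beta)/H}$ such that, for all $\ell$, $u\in\mathcal H^0_\ell$ and $v\in\mathcal S$,*
$$\int_{J'}\!\int_J|t-s|^{-\beta}\,\mathbb E\big[u(Z_s)v(Z_t)A_{s,t}\big]\,ds\,dt=\int u(x)\,p(x,D)v(x)\,dx.\tag{11}$$
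*For $u,v\in\mathcal S$, the modulus of (11) is at most $C|u|_{-(1-\beta)/(2H)}\,|v|_{-(1-\beta)/(2H)}$.*

*If $\beta=0$ and $\rho_t$ is the $A_{t,t}$-weighted density of $Z_t$, then, uniformly in $x$,*
$$\lim_{|\xi|\to\infty}|\xi|^{1/H}p(x,\xi)=c_*\int_{J'}\rho_t(x)\,dt.\tag{12}$$

*Proof.* For $s\ne t$ put $\Delta_{s,t}=(Z_t-Z_s)/|t-s|^H$. Let $F$ be the vector of Lemma 7 for the times $0$, $s\wedge t$, $s\vee t$. Then
$$(Z_s,\Delta_{s,t})=\begin{cases}(s^HF_1,\ F_2),&s<t,\\(t^HF_1+(s-t)^HF_2,\ -F_2),&t<s.\end{cases}$$
These linear maps and their inverses are uniformly bounded. By Lemma 7, the functions
$$\Phi_{s,t}(\eta,\zeta)=\mathbb E\big[A_{s,t}e^{i\eta Z_s+i\zeta\Delta_{s,t}}\big],\qquad\kappa_{s,t}(x,\zeta)=\frac1{2\pi}\int e^{-i\eta x}\Phi_{s,t}(\eta,\zeta)\,d\eta$$
are bounded in $\mathcal S(\mathbb R^2)$. Moreover,
$$\mathbb E\big[u(Z_s)e^{i\zeta\Delta_{s,t}}A_{s,t}\big]=\int u(x)\kappa_{s,t}(x,\zeta)\,dx.$$
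Write $v(Z_t)=\frac1{2\pi}\int\hat v(\xi)\,e^{i\xi Z_s}e^{i\xi|t-s|^H\Delta_{s,t}}d\xi$. Fubini's theorem gives (11) with
$$p(x,\xi)=\int_{J'}\!\int_J|t-s|^{-\beta}\,\kappa_{s,t}\big(x,|t-s|^H\xi\big)\,ds\,dt.$$
For $M$ large,
$$|\partial_x^j\partial_\xi^kp(x,\xi)|\le C\int_0^{|J|}\tau^{kH-\beta}\langle\tau^H\xi\rangle^{-M}d\tau\le C\langle\xi\rangle^{-k-(1-\beta)/H}.$$
So $p\in S^{-(1-\beta)/H}$, and (P1) gives the bound.

Now let $\beta=0$ and substitute $s=t-\tau|\xi|^{-1/H}$:
$$|\xi|^{1/H}p(x,\xi)=\frac1{2\pi}\int_{J'}\!\int_{\mathbb R}\!\int_{\mathbb R}1_J(s)\,e^{-i\eta x}\,\Phi_{s,t}\big(\eta,|\tau|^H\operatorname{sgn}\xi\big)\,d\eta\,d\tau\,dt.$$
Fix $\eta$, $\tau\ne0$, the sign of $\xi$, and $t$ in the interior of $J$. As $|\xi|\to\infty$ we have $s\to t$, so $A_{s,t}e^{i\eta Z_s}\to A_{t,t}e^{i\eta Z_t}$ in $L^2$. Also $\Delta_{s,t}=\operatorname{sgn}(\tau)\,\Gamma_{s\wedge t,|t-s|}Z_1$. By (5),
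$$\Phi_{s,t}\big(\eta,|\tau|^H\operatorname{sgn}\xi\big)\longrightarrow\mathbb E\big[A_{t,t}e^{i\eta Z_t}\big]\;\mathbb E\,e^{i\operatorname{sgn}(\tau\xi)|\tau|^HZ_1}.$$
The left side is bounded by $C\langle\eta\rangle^{-2}\langle\tau\rangle^{-2}$, so the convergence holds in $L^1(d\eta\,d\tau\,dt)$. The last factor has integral $c_*$ over $\tau\in\mathbb R$. This proves (12), uniformly in $x$. ∎

## 4. Proof of Theorem 1

Fix $0\le j\le k\le q$ and put $m=q-k$. For $g\in C_c^\infty$ define
$$\Lambda(g;J)=\int_Jg^{(j)}(Z_s)\,b_{k,j}(s)\,\delta Z_s^{(m)}.$$

**Step 1: the interval $[1,2]$.** Write $g=(1+x^2)^\ell g_0$. By Lemma 5(b) and the chain rule, $\|\Lambda(g;[1,2])\|_2^2$ is a finite sum of terms
$$\iint_{[1,2]^2}|t-s|^{-r\gamma}\,\mathbb E\big[g_0^{(i)}(Z_s)\,g_0^{(i')}(Z_t)\,A_{s,t}\big]\,ds\,dt.$$
Here $0\le r\le m$ and $i,i'\le j+m-r\le q-r$, and $A$ is a regular family that does not depend on $g_0$. Since $\gamma<2H$,
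$$q-r-\frac{1-r\gamma}{2H}=\sigma-r\Big(1-\frac\gamma{2H}\Big)\le\sigma.$$
Proposition 8 with $\beta=r\gamma<1$ therefore gives
$$\|\Lambda(g;[1,2])\|_2\le C|g|_{\sigma,\ell}.$$

**Step 2: summing over scales.** Let $0<\lambda\le T$ and $\Gamma=\Gamma_{0,\lambda}$. By (4), $Y^{(i)}_{\lambda s}=\lambda^{H-i\gamma/2}\,\Gamma Y_s^{(i)}$. Hence $b_{k,j}(\lambda s)=\lambda^{jH-k\gamma/2}\,\Gamma b_{k,j}(s)$. Also $K_m(w(\cdot/\lambda))=\lambda^{H_m}U_{0,\lambda}^{\otimes m}K_mw$. Since $H_m-k\gamma/2=H$,
$$\Lambda(g;[\lambda,2\lambda])=\lambda^H\,\Gamma\Lambda\big(g(\lambda^H\cdot);[1,2]\big).$$
Put $\mu=\lambda^H$. Then
$$(1+x^2)^{-\ell}g(\mu x)=\Big(\frac{1+\mu^2x^2}{1+x^2}\Big)^\ell g_0(\mu x).$$
The first factor and its derivatives are bounded uniformly for $\mu\le T^H$. As $\sigma>0$, we have $|g_0(\mu\,\cdot)|_\sigma\le C\mu^{-1/2}|g_0|_\sigma$. Step 1 now yields
$$\|\Lambda(g;[\lambda,2\lambda])\|_2\le C\lambda^{H/2}|g|_{\sigma,\ell}.$$
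By Lemma 5(b), $\Lambda(g;[0,\varepsilon])\to0$ in $L^2$ as $\varepsilon\to0$. Summing over $\lambda=2^{-n}t$, $n\ge1$, gives
$$\|\Lambda(g;[0,t])\|_2\le Ct^{H/2}|g|_{\sigma,\ell},\qquad t\le T.\tag{13}$$

**Step 3: passage to the limit.** Since $C_c^\infty$ is dense in $\mathcal H_\ell^\sigma$, the map $\Lambda(\cdot\,;[0,t])$ extends continuously to that space, and (13) persists. Let $g=f'$ and choose $g_n\in C_c^\infty$ with $g_n\to g$ in $\mathcal H^\sigma_\ell$.

If $j\le q-1$, then $j<\sigma$, so $g_n^{(j)}\to g^{(j)}$ in $\mathcal H^0_\ell$. By (10) and (1),
$$K_m\big(g_n^{(j)}(Z)b_{k,j}1_{[0,t]}\big)\to K_m\big(g^{(j)}(Z)b_{k,j}1_{[0,t]}\big)\quad\text{in }L^2(\Omega;\mathfrak h^{\otimes m}).$$
The operator $\delta^m$ is closed. Hence $g^{(j)}(Z)b_{k,j}$ is Skorohod integrable, with integral $\Lambda(g;[0,t])$.

If $j=k=q$, the same argument shows that the extension is the ordinary Lebesgue integral on the subspace $\mathcal H^q_\ell$. The functions $g*\varrho_\varepsilon$ lie in that subspace and tend to $g$ in $\mathcal H^\sigma_\ell$. So the limit (3) exists and equals $\Lambda(g;[0,t])$.

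Finally, $f_n(x)=f(0)+\int_0^xg_n$ converges pointwise to $f$. Apply Lemma 6 to $f_n$ and let $n\to\infty$. ∎

## 5. Two positivity lemmas

To obtain ellipticity from (12), both factors on its right side must be nonzero. For $q=1$ this is immediate. For $q\ge2$ each factor needs an argument.

**Lemma 9.** $c_*>0$.

*Proof.* Put $S_t=\int_0^te^{iZ_s}ds$ for $t\in\mathbb R$. As $t\to+\infty$,
$$\|S_t\|_2^2=2\int_0^t(t-\tau)\,\mathbb E\cos Z_\tau\,d\tau=c_*t+O(1).$$
So $c_*\ge0$. Suppose that $c_*=0$. Then $(S_t)_{t\ge0}$ is bounded in $L^2$. For $A\in\mathbb D^\infty$, Lemma 7 shows that $\mathbb E[Ae^{iZ_s}]$ is integrable over $s>0$. Hence $S_t$ converges weakly in $L^2$, as $t\to+\infty$, to some $R$.

Write $\Theta_t=\Gamma_{t,1}$. Letting $s\to+\infty$ in $S_{t+s}=S_t+e^{iZ_t}\Theta_tS_s$ gives
$$R=S_t+e^{iZ_t}\,\Theta_tR,\qquad t\in\mathbb R.\tag{14}$$

We show that $R$ is deterministic. First, if $h_n\to0$ weakly in $\mathfrak h$, then
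$$\|F\circ T_{h_n}-F\|_1\to0\qquad\text{for all }F\in L^2.\tag{15}$$
This is clear for polynomials in finitely many Wiener integrals. It extends to $L^2$ because $\|F\circ T_h\|_1\le e^{\|h\|^2/2}\|F\|_2$.

Let $h=h_\psi$ with $\psi\in C_c^\infty((-\infty,0))$, and let $t>0$. By (6), $T_h$ leaves $S_t$ and $Z_t$ unchanged. So (14) gives
$$R\circ T_h-R=e^{iZ_t}\,\Theta_t\big(R\circ T_{h(t+\cdot)}-R\big).$$
As $t\to+\infty$, $h(t+\cdot)\to0$ weakly, and (15) yields $R\circ T_h=R$. For $\psi\in C_c^\infty((0,\infty))$ the same argument applies with $t\to-\infty$.

Composing the two kinds of shift, we find that $R\circ T_h=R$ for all $h$ in the dense set of Lemma 4. Thus $\mathbb E[(R-\mathbb ER)\mathcal E(h)]=0$ on that set. These exponentials are total in $L^2$, so $R$ is constant.

Now (14) reads $S_t=R\,(1-e^{iZ_t})$. As $t\downarrow0$, we have $\|S_t\|_2\sim t$ and $\|1-e^{iZ_t}\|_2\sim t^H\|Z_1\|_2$. Since $H<1$, no constant $R$ is compatible with both. ∎

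**Lemma 10.** *For $t>0$, the $Y_t^{2q}$-weighted density $\rho_t$ of $Z_t$ is strictly positive at every point.*

*Proof.* For $q=1$, $Z_t$ is Gaussian and $Y_t$ is a positive constant. Let $q\ge2$ and fix $x\in\mathbb R$.

**Step 1: $\mathbb P(Z_t<x)>0$.** Suppose that $Z_t\ge x$ almost surely. By the Cameron–Martin theorem, $Z_t\circ T_{h_\psi}\ge x$ almost surely for every $\psi\in C_c^\infty$.

By Lemma 4 and Gram–Schmidt, $\mathfrak h$ has an orthonormal basis $e_i=h_{\chi_i}$ with $\chi_i\in C_c^\infty$. Put $v_n=(\sum_{i\le n}\chi_i^2)^{1/2}$. Let $\mathrm{He}_m(y;v)=v^m\mathrm{He}_m(y/v)$ be the monic Hermite polynomial of variance $v^2$. Projecting the kernel onto the span of $e_1,\dots,e_n$ gives
$$\mathbb E\big[I_m[w]\,\big|\,W(e_1),\dots,W(e_n)\big]=\int w(s)\,\mathrm{He}_m\Big(\sum_{i\le n}\chi_i(s)W(e_i);\,v_n(s)\Big)ds.$$
By (6) and the binomial identity for Hermite polynomials,
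$$\int_0^t\mathrm{He}_q\Big(\psi(s)+\sum_{i\le n}\chi_i(s)W(e_i);\,v_n(s)\Big)ds\ge x\quad\text{a.s.}$$
The left side is a polynomial in the $W(e_i)$, so the inequality also holds when they are all set to $0$. Choose $y_0$ with $\mathrm{He}_q(y_0)<0$, and let $\psi\to y_0v_n$ uniformly on $[0,t]$. We obtain
$$\mathrm{He}_q(y_0)\int_0^tv_n^q\ge x\qquad\text{for all }n.$$

On the other hand, $\int_0^tv_n^2$ increases to the squared Hilbert–Schmidt norm of $K_1:L^2(0,t)\to\mathfrak h$. This norm is infinite, because the kernel $\varphi_s(\cdot)$ is not square integrable for any $s$. Since $q\ge2$, it follows that $\int_0^tv_n^q\to\infty$, a contradiction.

**Step 2: the weight does not vanish identically on the level set.** Use bump coordinates with $\psi_1,\psi_2,\psi_3$ supported in $(0,t)$, and write $Z_t=Q(N)$ and $Y_t=\widetilde Q(N)$.

By (6), the top-degree part of $Q$ is $c_1y_1^q+c_2y_2^q+c_3y_3^q$, with $c_i=\int\psi_i^q>0$. This form defines a nonsingular complex projective plane curve, so it is irreducible. Hence $Q-x$ is irreducible.

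The polynomial $\widetilde Q$ has degree $q-1$, and
$$\partial_1^{q-1}\widetilde Q=q!\int_0^t(t-s)^{-\gamma}\psi_1(s)^{q-1}ds>0.$$
So $Q-x$ and $\widetilde Q$ are coprime, and their resultant in $y_1$ is a nonzero polynomial in $(y_2,y_3)$. For almost every $(y_2,y_3)$ they therefore have no common root $y_1$.

By Step 1, the event $\{\inf_{\mathbb R^3}Q<x\}$ has positive probability. It depends only on the coefficients of $Q$. Since $Q\to+\infty$ as $y_1\to+\infty$, on this event $Q(\cdot,y_2,y_3)-x$ has a real root for all $(y_2,y_3)$ in a nonempty open set. For almost all such $(y_2,y_3)$, $\widetilde Q$ is nonzero at that root.

Let $\mathsf n$ be the density of $N$, which is positive and continuous. As $Q$ is locally Lipschitz, for those $(y_2,y_3)$ we have
$$\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\int1_{\{|Q(y)-x|<\varepsilon\}}\,\widetilde Q(y)^{2q}\,\mathsf n(y)\,dy_1>0.$$
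The density $\rho_t$ is continuous by Lemma 7. Fatou's lemma gives
$$\rho_t(x)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathbb E\big[1_{\{|Z_t-x|<\varepsilon\}}Y_t^{2q}\big]>0.\qquad∎$$

## 6. Proof of Theorem 2

### Part (a)

Write $\mathcal Ig=\int_0^Tg(Z_s)\,\delta Z_s\in L^2$, and put $J=[T/4,T]$ and $J'=[T/2,T]$. We test $\mathcal Ig$ against
$$V(v)=\int_{J'}v(Z_t)\,Y_t^q\,dt,\qquad v\in\mathcal S.$$
Proposition 8 gives $\|V(v)\|_2\le C|v|_{-1/(2H)}$. Hence
$$\big|\mathbb E[\mathcal Ig\cdot V(v)]\big|\le C\|\mathcal Ig\|_2\,|v|_{-1/(2H)}.\tag{16}$$

By Lemma 5(a) and the chain rule,
$$\mathbb E[\mathcal Ig\cdot V(v)]=\sum_{j=0}^q\int_{J'}\!\int_0^T\mathbb E\big[g(Z_s)\,v^{(j)}(Z_t)\,A^j_{s,t}\big]\,ds\,dt.\tag{17}$$
The $A^j$ are regular families that do not depend on $g$ or $v$. The top one is $A^q_{s,t}=(\nabla_sZ_t)^qY_t^q$, so $A^q_{t,t}=Y_t^{2q}$.

*The region $s<T/4$.* Let $F$ be the vector of Lemma 7 for the times $0,s,t$. Then
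$$(Z_s/s^H,\ Z_t)=\big(F_1,\ s^HF_1+(t-s)^HF_2\big),$$
and $t-s\ge T/4$. So the $A^j_{s,t}$-weighted densities $\pi_{s,t}(x,y)$ of this pair are bounded in $\mathcal S(\mathbb R^2)$. Integrating by parts in $y$, we get, for $M$ large,
$$\begin{aligned}\big|\mathbb E[g(Z_s)v^{(j)}(Z_t)A^j_{s,t}]\big|&\le|v|_{-1/(2H)}\int|g(s^Hx)|\,\big|\partial_y^j\pi_{s,t}(x,\cdot)\big|_{1/(2H)}\,dx\\&\le C|v|_{-1/(2H)}\int|g(s^Hx)|\langle x\rangle^{-M}dx\\&\le Cs^{-H/2}|g|_{0,\ell}\,|v|_{-1/(2H)}.\end{aligned}$$
This is integrable in $s$. The region contributes at most $C|g|_{0,\ell}|v|_{-1/(2H)}$ to (17).

*The region $s\in J$.* By Proposition 8, this region contributes $\int g\cdot p(x,D)v\,dx$, where
$$p(x,\xi)=\sum_{j=0}^qp_j(x,\xi)(i\xi)^j\in S^{q-1/H},\qquad p_j\in S^{-1/H}.$$
By (12), uniformly in $x$,
$$\lim_{|\xi|\to\infty}|\xi|^{1/H-q}\,|p(x,\xi)|=c_*\int_{J'}\rho_t(x)\,dt.$$
The limit is continuous in $x$, and it is strictly positive by Lemmas 9 and 10. So $p$ is elliptic. By (P2), so is the symbol of the adjoint.

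Combining the two regions with (16), we obtain
$$\Big|\int g\cdot p(x,D)v\,dx\Big|\le C\big(\|\mathcal Ig\|_2+|g|_{0,\ell}\big)\,|v|_{-1/(2H)},\qquad v\in\mathcal S.$$
This says that $p(x,D)^*g\in\mathcal H^{1/(2H)}$. Since $\frac1{2H}+q-\frac1H=\sigma$, (P3) gives $g\in\mathcal H^\sigma_{\rm loc}$. ∎

### Part (b)

The equivalence and the upper bound follow from part (a) and Theorem 1.

Consider $\mathcal I$ as an operator on the space of $L^2$ functions supported in $L$. It is closed, by (10), (1) and the closedness of $\delta^q$. Its domain is exactly the space of $\mathcal H^\sigma$ functions supported in $L$. The open mapping theorem gives
$$|g|_\sigma\le C\big(\|\mathcal Ig\|_2+|g|_0\big).$$
If the lower bound failed, there would be a sequence with $|g_n|_\sigma=1$ and $\mathcal Ig_n\to0$. By Rellich's theorem a subsequence converges in $L^2$. By the last inequality it converges in $\mathcal H^\sigma$, to a nonzero element of the kernel. So it suffices to prove that $\mathcal I$ is injective.

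Suppose $\mathcal Ig=0$. For $\psi\in C_c^\infty$ put
$$M_\psi(s)=\mathbb E[g(Z_s)\mathcal E(h_\psi)]=\mathbb E\,g(Z_s\circ T_{h_\psi}).$$
By (10), $|M_\psi(s)|\le Cs^{-H/2}e^{\|h_\psi\|^2/2}$. Approximating $g$ by smooth functions in (10) shows that $M_\psi$ is continuous on $(0,T]$. By (6), $M_\psi(s)$ depends only on $\psi|_{[0,s]}$. Since $D^q\mathcal E(h)=\mathcal E(h)h^{\otimes q}$, duality gives
$$\int_0^T\psi(s)^qM_\psi(s)\,ds=0.$$

Fix $t\in(0,T)$. Replace $\psi$ by $\psi\chi_n$, where $\chi_n$ is smooth and nonincreasing, equals $1$ up to $t$, and vanishes after $t+1/n$. The Fourier transforms of $\psi\chi_n$ are $O(\langle\xi\rangle^{-1})$ uniformly in $n$. As $\alpha<1/2$, Lemma 4 shows that $\|h_{\psi\chi_n}\|$ stays bounded. Letting $n\to\infty$ gives
$$\int_0^t\psi(s)^qM_\psi(s)\,ds=0\qquad\text{for all }t<T.$$
Hence $M_\psi(T)=0$ whenever $\psi(T)\ne0$. Perturbing $\psi$ extends this to all $\psi$.

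The variables $\mathcal E(h_\psi)$ are total in $L^2$, so $g(Z_T)=0$ almost surely. Thus $\int|g|\rho_T=0$, and Lemma 10 gives $g=0$. ∎

## 7. Proof of Corollary 3

(a) We have $\sigma=q-1+\theta_*$ with $0<\theta_*<1/2$. The squared $\mathcal H^\sigma$ norm of $u$ is equivalent to
$$|u|_{q-1}^2+\iint_{|x-y|\le1}\frac{|u^{(q-1)}(x)-u^{(q-1)}(y)|^2}{|x-y|^{1+2\theta_*}}\,dx\,dy.$$
If $\theta>\theta_*$, this is finite for $u=(1+x^2)^{-\ell}f'$ and $\ell$ large. Theorem 1 applies.

For the counterexample, take $0\ne\chi\in C_c^\infty$ and
$$f'(x)=\chi(x)\sum_{n\ge1}2^{-n\sigma}\cos(2^nx).$$
Splitting the series at $2^n\approx|x-y|^{-1}$ shows that $f^{(q)}$ is Hölder of order $\theta_*$. On $|\xi-2^n|\le1$, the Fourier transform of $f'$ equals $2^{-n\sigma-1}\hat\chi(\xi-2^n)+O(2^{-nM})$ for every $M$. For large $n$, each of these intervals contributes at least a fixed positive amount to $|f'|_\sigma^2$. So $f'\notin\mathcal H^\sigma$, and Theorem 2 applies.

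(b) Since $\nu>1/2$, we have $f'\in\mathcal H^0_\ell$ for large $\ell$. Away from $x_0$, $f'$ is smooth with derivatives of polynomial growth. Let $\chi\in C_c^\infty$ equal $1$ near $x_0$. The Fourier transform of a homogeneous distribution gives $|\widehat{\chi f'}(\xi)|\sim c|\xi|^{-\nu}$, with $c>0$ in the stated cases.

If $\nu>\sigma+\frac12$, then $f'\in\mathcal H^\sigma_\ell$ for large $\ell$, and Theorem 1 applies. Otherwise $f'\notin\mathcal H^\sigma_{\rm loc}$, and Theorem 2(a) shows that $f'(Z)$ is not Skorohod integrable. ∎
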